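# Almost-optimal Set Membership identification of linear systems of given order in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear system of order at most $n$, with poles in a disc of radius $\rho<1$, is to be identified from one finite record whose output carries bounded, otherwise arbitrary noise. The best accuracy that any algorithm can guarantee is the radius of information. It is hard to reach, because the systems compatible with the data do not form a convex set. It is shown that, for every input record, convex programs of polynomial size estimate this radius and nearly attain it. For energy-bounded noise, the worst-case error is determined exactly by the systems with one repeated pole pair. A single semidefinite program then yields a model whose infinite-horizon simulation error, in energy, is within a factor $2+\varepsilon$ of the optimum for all future inputs at once. A guaranteed error bound with the same factor is computed. For peak-bounded noise and peak simulation error, linear programs lose a factor that is polynomial in $n$, logarithmic in $1/(1-\rho)$, and independent of the data. A stable model of order $n$ with guaranteed accuracy is also obtained. The models are computed without knowing the noise bound.

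## I. Introduction

A model used for robust decisions must come with a bound on its simulation error. Set Membership identification derives such bounds from the data and a bound on the noise, with no probabilistic hypothesis. Its benchmark is the *radius of information*, the smallest worst-case error achievable by any algorithm. An algorithm that stays within twice this radius is called almost-optimal [2].

The theory is well developed when the prior set of systems is convex, as for finite impulse responses or exponential envelopes [3], [4]. A bound on the order is not a convex prior, and under measurement noise it leads to a nonconvex Feasible Parameter Set (FPS). Outer approximations come from semidefinite hierarchies [5] and linear programs [6], and convex upper bounds on the simulation error are given in [7]. Lauricella and Fagiano [1] use multi-step predictors to bound the simulation error over an infinite horizon. With finite data, their bounds rely on inflation factors chosen by the user, and their model comes from a nonconvex program. None of these works bounds the ratio between the radius of information and the accuracy obtained with polynomial effort. Other finite-sample results concern designed experiments [8], [9], or assume random noise [10]–[12].

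This paper bounds that ratio for an arbitrary record. The benchmark is the radius of information of the same prior, with no increase in the order, the pole radius or the noise bound. Let $\kappa$ be of order $\sqrt{n\log(2n/(1-\rho))}$. The ratios obtained are as follows.

| Noise | Error criterion | Error of the model | Computed bound |
|---|---|---|---|
| energy | energy of the simulation error for any future input; $H_\infty$ | $2+\varepsilon$ | $2+\varepsilon$ |
| energy | $\ell_1$, stable model of order $n$ | $O(n)$ | $O(n)$ |
| peak | $H_\infty$ | $O(\kappa)$ | $O(\kappa^2)$ |
| peak | $\ell_1$, stable model of order $n$ | $O(n\kappa)$ | $O(n\kappa^2)$ |
| peak | peak of the simulation error for a given future input | $O(\kappa^3)$ | $O(\kappa^6)$ |

To our knowledge, these are the first polynomial-time guarantees of this kind for output-error models of given order.

The results rest on one identity: every all-pole spectrum is an exact mixture of spectra of the same order that have a single repeated pole pair. The search over $n$ poles thus becomes a convex combination over a two-parameter family. The identity follows from Feynman's parametrization [13] and a convexity property of second-order spectra.

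Several other ingredients have a history. Repeated pole pairs define the Kautz models [14]. These are normally used as one fixed approximating space, at the price of a bias [15], whereas no bias arises here. Prefiltered equation errors go back to [16]. Searching by convex optimization for a filter of small norm that removes the unknown dynamics is the idea of [17], [18] in statistical denoising. The Neumann-series condition in our second method is modeled on [1].

Section II formulates the problem. Section III reduces the radius of information to repeated poles, and Section IV presents the identification methods. Section V covers several inputs and an unknown initial state, and Section VI concludes. The proofs are in the Appendix.

## II. Working assumptions and problem formulation

### A. Assumptions on the system and on the data

Let $z$ be the unit delay. A real summable sequence $(\Delta_t)_{t\in\mathbb Z}$ is identified with the function $\Delta(z)=\sum_t\Delta_tz^t$ on the unit circle $\mathbb T$, so that products are convolutions. We write $\|\Delta\|_1=\sum_t|\Delta_t|$ and $\|\Delta\|_{\mathbb T}=\max_{\mathbb T}|\Delta|$. The symbol $\lesssim$ hides absolute constants.

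Fix $\rho\in(0,1)$ and let $L=1/(1-\rho)$. A real polynomial $(1-bz)(1-b'z)$ with $|b|,|b'|\le\rho$ is an *admissible factor*, and $b,b'$ are its *poles*. For even $k$, let $\mathcal Q_k$ be the set of products of $k/2$ admissible factors, and define
$$V_k(q)=\{p/q:\ p\text{ a real polynomial},\ \deg p\le k\},\qquad \mathcal R_k=\bigcup_{q\in\mathcal Q_k}V_k(q).$$
Thus $\mathcal R_k$ consists of all real causal systems of order at most $k$ with poles in the disc of radius $\rho$. Their gain is not restricted.

The data are
$$y(t)=(Gu)(t)+d(t),\qquad t=0,\dots,N-1,\tag{1}$$
and all signals vanish for $t<0$. On this window, $\|x\|$ denotes either the *peak norm* $\max_t|x(t)|$ or the *energy norm* $(\sum_tx(t)^2)^{1/2}$.

**Assumption 1.** $G\in\mathcal R_n$, where the even integer $n\ge2$ and the radius $\rho$ are known.

**Assumption 2.** $\|d\|\le\bar d$ for some $\bar d>0$.

**Assumption 3.** $u(0)\ne0$ and $N>2n$.

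Assumption 3 is not a restriction. Leading zeros of $u$ can be discarded, and if $N\le2n$ the system $z^{2n}$ leaves no trace in the data.

For causal filters $F$ and $F_i$,
$$\|Fx\|\le\|F\|_1\|x\|\quad\text{(both norms)},\qquad \sum_i\|F_ix\|^2\le\Big(\max_{\mathbb T}\sum_i|F_i|^2\Big)\|x\|^2\quad\text{(energy norm)}.\tag{2}$$
To see this, set $x$ to zero for $t\ge N$, which does not change the first $N$ outputs, and apply the triangle inequality or Parseval's identity.

### B. Accuracy criteria

A *criterion* $\|\cdot\|_T$ is a seminorm on summable sequences that is invariant under shifts and bounded by a multiple of $\|\cdot\|_1$. Every criterion satisfies $\|\Theta\Delta\|_T\le\|\Theta\|_1\|\Delta\|_T$. Examples are:

- $\sup_t|(\Delta v)(t)|$, the peak simulation error under a known future input $v$;
- $\|\Delta\|_1$, the worst such error over all inputs with $|v(t)|\le1$;
- $\|\Delta\|_{\mathbb T}$, the $H_\infty$ error.

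A criterion is *quadratic* if $\|\Delta\|_T^2=\int_{\mathbb T}|\Delta|^2d\nu$ for a finite positive measure $\nu$. This covers the energy of $\Delta v$ over the infinite horizon, and the error $|\Delta(\zeta)|$ at one frequency.

The radius of information is
$$r(T)=\inf_{\hat G(\cdot)}\ \sup_{G\in\mathcal R_n,\ \|d\|\le\bar d}\ \|\hat G(y)-G\|_T .$$
The infimum runs over all maps from the data to summable sequences. These maps may depend on $u$, $\bar d$ and $T$, and may have any computational cost.

### C. Problem formulation

> **Problem 1.** Under Assumptions 1–3, with effort polynomial in $N$, $n$ and $L$:
> 1. estimate $r(T)$;
> 2. identify, without using $\bar d$, a model whose error is comparable to $r(T)$;
> 3. given $\bar d$, compute a guaranteed error bound that is comparable to $r(T)$;
> 4. obtain a stable model of order at most $n$, with a guaranteed simulation error for all bounded inputs.

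**Remark 1.** No finite record can replace the priors. A term $cz^N$ is invisible in the data. A term $c/(1-bz)$ with $c$ small and $b$ close to $1$ is almost invisible, yet its gain is arbitrary. Every record is also explained by $G=0$ and $d=y$. Upper bounds on $n$, $\rho$ and $\bar d$ can therefore not be certified without further hypotheses.

## III. Estimation of the radius of information

### A. Preliminary results

Define
$$\mu(T)=\sup_{0\ne\Delta\in\mathcal R_{2n}}\frac{\|\Delta\|_T}{\|\Delta u\|}.\tag{3}$$
This number is finite. Indeed, by Assumption 3, $\|\Delta u\|$ controls the first $2n+1$ coefficients of $\Delta=p/q$, and hence it controls $p$. The first lemma is the classical diameter argument [2], adapted to $\mathcal R_n$. The second collects standard estimates for rational functions.

**Lemma 1.** For every criterion, $\bar d\,\mu(T)\le r(T)\le2\bar d\,\mu(T)$.

**Lemma 2.** For $F\in\mathcal R_k$ and every integer $H\ge0$,
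$$\sum_{t>H}|F_t|\le2L\,3^ke^{-H/(2L)}\|F\|_{\mathbb T},\qquad \|F'\|_{\mathbb T}\le15kL\|F\|_{\mathbb T},\qquad \|F\|_1\lesssim\sqrt{k\log(2kL)}\,\|F\|_{\mathbb T}.$$

### B. Filters with one repeated pole pair

Let $\mathcal P_k\subset\mathcal Q_k$ consist of the $(k/2)$-th powers of a single admissible factor. For $\varepsilon\in(0,1]$, let the *dictionary* $\mathcal D_k\subset\mathcal P_k$ contain those whose poles lie on the square lattice of spacing $\varepsilon/(2kL)$. It has $O((kL/\varepsilon)^2)$ elements.

Rounding the real and imaginary parts of the poles toward zero maps each $P\in\mathcal P_k$ to some $D\in\mathcal D_k$. If $b$ is rounded to $b^\sharp$, then $(1-bz)/(1-b^\sharp z)$ and its inverse are within $|b-b^\sharp|L\le\varepsilon/k$ of $1$ in $\ell_1$. Hence
$$\|P/D-1\|_1\le e^\varepsilon-1,\qquad e^{-\varepsilon}\le|P/D|\le e^{\varepsilon}\ \text{ on }\mathbb T.\tag{4}$$

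**Lemma 3.** Let $q_1,\dots,q_m$ be admissible factors and let $a_j\ge0$ be not all zero. Then $\sum_ja_j|q_j|^2=c\,|q_*|^2$ on $\mathbb T$, for some $c>0$ and some admissible factor $q_*$.

**Lemma 4.** For every $q\in\mathcal Q_k$ there is a finite positive measure $\sigma$ on $\mathcal P_k$ such that
$$\frac1{|q|^2}=\int\frac{d\sigma(P)}{|P|^2}\qquad\text{on }\mathbb T.\tag{5}$$
Moreover, there are real numbers $c_D$ with $1\le\sum_{D\in\mathcal D_k}|c_D\,q/D|^2\le e^{4\varepsilon}$ on $\mathbb T$.

Peak-bounded noise requires an $\ell_1$ counterpart of this lemma. Set
$$\kappa=C\sqrt{n\log(2nL)},\qquad\Gamma=\kappa^3,\qquad K=\lceil2nL\Gamma^2\rceil,$$
where $C$ is a large enough absolute constant, which can be traced through the proof of the next result.

**Lemma 5.** Let $k\in\{n,2n\}$, $\varepsilon=1/\Gamma$ and $q\in\mathcal Q_k$.

(a) For every $\zeta\in\mathbb T$ there are $D\in\mathcal D_k$ and $c\in\mathbb R$ such that $F=cq/D$ satisfies $\|F\|_1\le\kappa/2$, and either $\operatorname{Re}F(\zeta)=1$ or $\operatorname{Im}F(\zeta)=1$.

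(b) There are real numbers $c_{D,l}$, for $D\in\mathcal D_k$ and $|l|\le K$, such that
$$\sum_{D,l}\|c_{D,l}\,q/D\|_1\le\frac\Gamma2,\qquad\Big\|\sum_{D,l}c_{D,l}\,z^l\,q/D-1\Big\|_1\le\frac14 .$$

### C. The radius of information

For $P\in\mathcal P_{2n}$, let $\lambda_P(T)$ be the supremum in (3) restricted to the linear space $V_{2n}(P)$, which has dimension $2n+1$. Let
$$\Lambda(T)=\max_{D\in\mathcal D_{2n}}\lambda_D(T).$$
Clearly $\Lambda(T)\le\mu(T)$.

**Theorem 1.**

(i) For the energy norm, and for $T$ quadratic or equal to $\|\cdot\|_{\mathbb T}$,
$$\mu(T)=\sup_{P\in\mathcal P_{2n}}\lambda_P(T)\le e^{2\varepsilon}\Lambda(T).$$

(ii) For either norm, $\varepsilon=1/\Gamma$ and every criterion, $\mu(T)\le\Gamma\Lambda(T)$. For the criteria $|\Delta(\zeta)|$ and $\|\Delta\|_{\mathbb T}$, the factor $\Gamma$ can be replaced by $\kappa$.

Part (i) says that, whatever the recorded input and the future input, the systems hardest to detect have one repeated pole pair. Together with Lemma 1, Theorem 1 settles point 1 of Problem 1.

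## IV. Model identification

A *pair over* $D\in\mathcal D_n$ is an element $(\varphi,\psi)$ of $V_n(D)\times V_n(D)$. Its residual $\varphi y-\psi u$ is linear in the pair and is computed from the data. Both methods use the following observation:
$$E=\psi-\varphi G\in\mathcal R_{2n},\qquad Eu=\varphi d-(\varphi y-\psi u).\tag{6}$$
The error of a pair therefore lies in the very class that defines $\mu(T)$.

### A. Method I: energy-bounded noise

**Procedure 1.**

1. Over all finite families $(\varphi_i,\psi_i)$ of pairs over elements of $\mathcal D_n$, solve
$$J^2=\min\sum_i\|\varphi_iy-\psi_iu\|^2\quad\text{subject to}\quad1\le\sum_i|\varphi_i|^2\le e^{4\varepsilon}\ \text{ on }\mathbb T.\tag{7}$$
2. Return $\hat G=\sum_i\bar\varphi_i\psi_i\big/\sum_i|\varphi_i|^2$, where $\bar\varphi(z)=\varphi(1/z)$.

**Theorem 2.** For the energy norm, (7) is feasible and $J\le e^{2\varepsilon}\|d\|$. Simultaneously for all quadratic criteria and for $\|\cdot\|_{\mathbb T}$,
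$$\|\hat G-G\|_T\ \le\ \hat\tau(T):=e^{2\varepsilon}\big(J+e^{2\varepsilon}\bar d\big)\Lambda(T)\ \le\ 2e^{4\varepsilon}\,r(T).$$

The factor $2$ is the classical guarantee for an exact element of the nonconvex FPS. Procedure 1 approaches it without finding such an element.

### B. Method II: peak-bounded noise

Here $\varepsilon=1/\Gamma$.

**Procedure 2.**

1. With one pair $(\varphi_{D,l},\psi_{D,l})$ over $D$ for each $D\in\mathcal D_n$ and $|l|\le K$, and with $\Phi=\sum z^l\varphi_{D,l}$, solve
$$J=\min\sum_{D,l}\|\varphi_{D,l}\,y-\psi_{D,l}\,u\|\quad\text{subject to}\quad\sum_{D,l}\|\varphi_{D,l}\|_1\le\Gamma,\quad\|\Phi-1\|_1\le\tfrac12.\tag{8}$$
2. Return $\hat G=\Phi^{-1}\sum z^l\psi_{D,l}$.

A smaller factor is available for the frequency response.

**Procedure 3.** Take $N_f=\lceil100nL\kappa\rceil$ equispaced points $\zeta_i\in\mathbb T$, and let $s=\lceil\log_2N_f\rceil$.

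1. For each $i$, let $(\varphi_i,\psi_i)$ minimize $\|\varphi y-\psi u\|$ among all pairs over elements of $\mathcal D_n$ that have $\|\varphi\|_1\le\kappa$, and either $\operatorname{Re}\varphi(\zeta_i)=1$ or $\operatorname{Im}\varphi(\zeta_i)=1$.
2. Return $\hat G^\circ=\sum_i|\varphi_i|^{2s-2}\bar\varphi_i\psi_i\big/\sum_i|\varphi_i|^{2s}$.

**Theorem 3.** For either norm, Procedures 2 and 3 are well defined, and the following hold.

(i) $J\le\Gamma\|d\|$ and, simultaneously for all criteria,
$$\|\hat G-G\|_T\le4\Gamma\,r(T),\qquad\|\hat G-G\|_T\le\hat\tau(T):=2\Gamma\big(J+\Gamma\bar d\big)\Lambda(T)\le4\Gamma^2r(T).$$

(ii) For the criteria $|\Delta(\zeta)|$ and $\|\Delta\|_{\mathbb T}$,
$$\|\hat G^\circ-G\|_T\le6\kappa\,r(T),\qquad\|\hat G^\circ-G\|_T\le6\kappa^2\bar d\,\Lambda(T)\le6\kappa^2r(T).$$

Theorems 2 and 3 address points 2 and 3 of Problem 1. No procedure uses $\bar d$, so the error of each model scales with the actual noise level $\|d\|$. The optimal cost $J$ also certifies a lower bound on that level.

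**Remark 2.** A $p$-step predictor in [1] corresponds to polynomials $\varphi=1-z^p\theta(z)$ and $\psi$, and the convergence condition of [1] implies $\|\varphi-1\|_1<1$. This calls for a horizon $p$ comparable to the memory $L$. The error $\psi-\varphi G$ then has order about $p$, and the information on $n$ is lost. In (8), one long filter is replaced by many filters of order $n$, so that (6) holds.

### C. A stable model of order $n$

The models above are two-sided rational filters of polynomial order. They can be simulated because the future input is known. To obtain a causal model of low order, we use the following result [19], [20]. Let $\mathcal H(F)=(F_{i+j+1})_{i,j\ge0}$. For every real, stable, strictly causal rational $F$ there is a system $F_n$ of the same kind, of order at most $n$, such that $\|\mathcal H(F-F_n)\|$ equals the $(n+1)$-th singular value of $\mathcal H(F)$. It is computed from a balanced realization of $F$.

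**Theorem 4.** Let $\tilde G$ be the model of Procedure 1 (energy norm) or of Procedure 3 (peak norm). Let $F=\sum_{t\ge1}\tilde G_tz^t$ and $G_n=\tilde G_0+F_n$. Then $G_n$ is causal, asymptotically stable and of order at most $n$. For every input with $|v(t)|\le1$ and every time $t$,
$$|((G_n-G)v)(t)|\le\|G_n-G\|_1\le(8n+1)\|\tilde G-G\|_{\mathbb T}.$$
The right-hand side is $O(n)\,r(\|\cdot\|_1)$ for the energy norm and $O(n\kappa)\,r(\|\cdot\|_1)$ for the peak norm. Its computed upper bound, from Theorem 2 or 3(ii), has the factor $O(n)$ or $O(n\kappa^2)$, respectively.

This addresses point 4. The poles of $G_n$ need not lie in the disc of radius $\rho$.

### D. Computational aspects

All the steps are linear programs (LPs), semidefinite programs or standard matrix computations. Their number and size are polynomial in $N$, $n$, $L$ and $1/\varepsilon$.

*Procedure 1.* Let $x_i\in\mathbb R^{2n+2}$ collect the numerator coefficients of the $i$-th pair, and let $X_D$ be the sum of $x_ix_i^\top$ over the pairs over $D$. The cost and $\sum_i|\varphi_i|^2$ are linear in the matrices $X_D\succeq0$. Conversely, any such matrices factor into a family of pairs. After multiplication by $\prod_D|D|^2$, the constraints state that two trigonometric polynomials of degree at most $n|\mathcal D_n|$ are nonnegative. By the Fejér–Riesz theorem, these are linear matrix inequalities.

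*Procedures 2 and 3.* By Lemma 2, truncation after $H\lesssim L(n+\log L)$ terms changes each $\varphi$ by at most $\|\varphi\|_1/(8\Gamma)$ in $\ell_1$. Evaluate the $\ell_1$ norms in the constraints on the truncated filters, and tighten the right-hand sides to $\Gamma/2$, $3/8$ and $\kappa/2$. For the peak norm, this gives LPs. Their feasible points satisfy the original constraints, and the filters of Lemma 5 remain feasible. The proof of Theorem 3 uses nothing else.

*The bound $\Lambda(T)$.* For the energy norm and a quadratic criterion, $\lambda_D^2$ is the largest generalized eigenvalue of two matrices of size $2n+1$. For the peak norm and the criterion $|\Delta(\zeta)|$, two LPs give $\lambda_D$ within a factor $\sqrt2$. The criterion $\|\cdot\|_{\mathbb T}$ reduces to a grid of frequencies by the derivative bound in Lemma 2.

For the peak norm and the peak error under an input $v$ of duration $N_v$, one LP is solved for each time instant. Once $v$ has ended, the response of $\Delta\in V_{2n}(D)$ is a delayed element of $V_{2n}(D)$. By Lemma 2, its largest sample occurs within $O(L(n+\log L))$ steps. So $N_v+O(L(n+\log L))$ instants cover the infinite horizon.

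## V. Several inputs and unknown initial state

As in [1], several outputs are treated one at a time. With several inputs, $G=p/q$, where $p$ is a row of polynomials, and $\psi$, $E$ and $\Delta$ become rows as well. In the quadratic and frequency criteria, $|\Delta(\zeta)|$ is replaced by $|\Delta(\zeta)a(\zeta)|$ for a given bounded column $a$.

Assumption 3 is dropped. The numbers $\mu$ and $\lambda_P$ are then the smallest constants, possibly infinite, in the inequality $\|\Delta\|_T\le\text{const}\cdot\|\Delta u\|$. Lemmas 3–5 involve only the scalar denominator, and the splitting in the proof of Lemma 1 applies to each entry. Theorems 1–3 therefore hold with the same proofs and factors.

An unknown initial state adds a term $p_0/q$ to the output, with $\deg p_0<n$. This is one more channel, driven by a unit impulse at $t=0$ and ignored by the criterion. Its numerators have degree less than $k$ in $V_k(q)$, and every step of the proofs preserves this restriction.

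## VI. Conclusions

The order of a linear system is a nonconvex prior, but convex programs can exploit it almost fully, on any record and with no statistical hypothesis. For energy-bounded noise and quadratic criteria, the classical factor $2$ is reached up to $\varepsilon$. For peak-bounded noise, the loss depends on the order and only logarithmically on the memory.

The benchmark is the worst case over all outputs for the given input. The FPS of one particular output can be smaller. The programs are of polynomial size but large, and no numerical study has been carried out. It remains open whether a constant factor is achievable for peak-bounded noise, or with a model of order $n$.

## Appendix

### Proof of Lemma 1

Two systems compatible with the same data differ by some $\Delta\in\mathcal R_{2n}$ with $\|\Delta u\|\le2\bar d$. Returning any compatible system therefore gives the upper bound.

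For the lower bound, let $\Delta=G_1-G_2\ne0$ with $G_1,G_2\in\mathcal R_n$, scaled so that $\|\Delta u\|=2\bar d$. The output $(G_1+G_2)u/2$ is compatible with both systems, so $r(T)\ge\|\Delta\|_T/2$. Hence $\bar d\|\Delta\|_T\le r(T)\|\Delta u\|$ for all such differences.

It remains to show that these differences are dense in $\mathcal R_{2n}$ for the $\ell_1$ norm. Given $p/q\in\mathcal R_{2n}$, perturb $q$ slightly into $q_1q_2$, where $q_1,q_2\in\mathcal Q_n$ together have $2n$ distinct nonzero poles. On pairs of polynomials of degree at most $n$, the map $(p_1,p_2)\mapsto p_1q_2-p_2q_1$ has a one-dimensional kernel. It is thus onto the polynomials of degree at most $2n$, and $p/(q_1q_2)=p_1/q_1-p_2/q_2$ for suitable $p_1,p_2$. ∎

### Proof of Lemma 2

Let $F=p/\prod_{j=1}^k(1-b_jz)$ and $B=\prod_j(z-\bar b_j)/(1-b_jz)$. The function $F/B$ is analytic for $|z|\ge1$, including infinity, and $|B|=1$ on $\mathbb T$. So $|F|\le\|F\|_{\mathbb T}|B|$ there. For $|z|=R\in[1,1/\rho)$ we have $|z-\bar b_j|\le|1-b_jz|+2(R-1)$, and therefore
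$$|F(z)|\le\Big(1+\frac{2(R-1)}{1-\rho R}\Big)^k\|F\|_{\mathbb T}.$$
For $R=2/(1+\rho)$ the factor is $3^k$. Cauchy's estimate then gives $|F_t|\le3^k(1-\frac1{2L})^t\|F\|_{\mathbb T}$, and the first claim follows. For $R=1+1/(2kL)$ the factor is at most $e^2$, and Cauchy's estimate gives the second claim.

A nonconstant $F$ takes each value at most $k$ times. By the area formula,
$$\sum_tt|F_t|^2=\frac1\pi\int_{|z|<1}|F'|^2\le k\|F\|_{\mathbb T}^2.$$
Apply the Cauchy–Schwarz inequality to the terms $1\le t\le H$, with $H=\lceil2L\log(2L\,3^k)\rceil$, and the first claim to the terms $t>H$. This gives the third claim. ∎

### Proof of Lemma 3

Put $x=(z+1/z)/2$. On $\mathbb T$, the squared modulus of an admissible factor is $(1+b^2-2bx)(1+b'^2-2b'x)$. The map $b\mapsto(b+1/b)/2$ sends $\{0<|b|\le\rho\}$ bijectively onto the complement of the open ellipse
$$\mathcal E=\{\alpha+i\beta:\ \alpha^2/A^2+\beta^2/B^2<1\},\qquad A=\tfrac12(\rho^{-1}+\rho),\quad B=\tfrac12(\rho^{-1}-\rho).$$
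The positive multiples of these squared moduli thus form the set $\mathcal C$ of real polynomials in $x$, of degree at most $2$, that are positive on $(-A,A)$ and have no zero in $\mathcal E$. We must show that a sum $Q$ of elements of $\mathcal C$ lies in $\mathcal C$.

Clearly $Q>0$ on $(-A,A)$. Suppose that $Q$ has a nonreal zero $\xi+i\eta\in\mathcal E$, so that $Q=c((x-\xi)^2+\eta^2)$ with $c>0$. Let $x_0=\xi/A^2\in(-1,1)$ and $R^2=B^2(1-x_0^2)$. Since $A^2-B^2=1$,
$$|\alpha+i\beta-x_0|^2-R^2=B^2\Big(\frac{\alpha^2}{A^2}+\frac{\beta^2}{B^2}-1\Big)+\frac{(\alpha-\xi)^2}{A^2}.$$
So the open disc with center $x_0$ and radius $R$ lies in $\mathcal E$ and contains $\xi+i\eta$.

Consider the linear functional $\mathcal L(f)=f(x_0)-R^2f_2$, where $f_2$ is the coefficient of $x^2$. Let $f\in\mathcal C$. If $f_2\le0$, then $\mathcal L(f)>0$. If $f_2>0$, both zeros $x_1,x_2$ lie outside the open disc, so $f(x_0)=f_2|x_0-x_1||x_0-x_2|\ge f_2R^2$. Thus $\mathcal L\ge0$ on $\mathcal C$, and $\mathcal L(Q)\ge0$. But $\mathcal L(Q)=c(|\xi+i\eta-x_0|^2-R^2)<0$, a contradiction. ∎

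### Proof of Lemma 4

Write $q=q_1\cdots q_m$ with $m=k/2$. For positive numbers $Q_j$, Feynman's formula [13] reads
$$\prod_jQ_j^{-1}=\int\Big(\sum_ja_jQ_j\Big)^{-m}da,$$
where $da$ is the uniform probability measure on the simplex $\{a_j\ge0,\ \sum_ja_j=1\}$. It follows by writing the left-hand side as $\int_{\mathbb R_+^m}e^{-\sum_js_jQ_j}ds$ and integrating along rays.

Take $Q_j=|q_j|^2$. By Lemma 3, $\sum_ja_j|q_j|^2=c(a)|q_a|^2$, where $c(a)>0$ and the admissible spectral factor $q_a$ depend continuously on $a$. Then (5) holds with $\sigma$ the image of $c(a)^{-m}da$ under $a\mapsto q_a^m$.

Finally, let $c_D^2$ be $e^{2\varepsilon}$ times the $\sigma$-measure of the set of $P$ that round to $D$. The second claim follows from (4) and (5). ∎

### Proof of Lemma 5

*Step 1: a filter that peaks at a given frequency.* Write $q=q_1\cdots q_m$, with $m=k/2$ and poles $b_1,\dots,b_k$. Fix $\zeta=e^{i\theta_0}$ and set
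$$Q_j(z)=\frac{q_j(z)q_j(1/z)}{|q_j(\zeta)|^2},\qquad Q=\frac1m\sum_jQ_j.$$
By Lemma 3, $Q(z)=c\,q_*(z)q_*(1/z)$ with $q_*$ admissible. Let $F$ be the positive multiple of $q/q_*^m$ for which $|F|^2=\prod_jQ_j/Q^m$ on $\mathbb T$. The inequality of arithmetic and geometric means gives
$$\|F\|_{\mathbb T}=|F(\zeta)|=1.$$
By Lemma 2, $\|F\|_1\lesssim\sqrt{k\log(2kL)}$. Rounding $q_*^m$ by (4) and rescaling by a bounded real factor proves (a).

*Step 2: the width of the peak.* Define
$$w(\theta)^2=\sum_{j=1}^k|1-b_je^{i\theta}|^{-2}+k\sum_\pm|1\pm\rho e^{i\theta}|^{-2}.$$
This is a sum of $3k$ terms $\delta(\theta)^{-2}$, where each $\delta$ is $1$-Lipschitz with values in $[1/L,2]$. Hence
$$1\le w\le2\sqrt kL,\qquad|(1/w)'|\le\sum(\delta w)^{-3}\le1,\qquad\int_0^{2\pi}w\le\sum\int_0^{2\pi}\delta^{-1}\lesssim k\log(2L).\tag{9}$$

Let $w_0=w(\theta_0)$ and $h=\sqrt k/(40w_0)$. Then $h\le\frac1{40}\min_\pm|1\pm\rho\zeta|\le\frac1{20}$. We claim that $q_*$ has no zero within distance $h$ of $\zeta$.

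Let $\ell_j\le\ell_j'$ be the values of $|1-b\zeta|$ at the two poles of $q_j$. These poles are real or conjugate, so
$$\ell_j'\ge\max(|\sin\theta_0|,\,1-\rho)\ge\tfrac13\min_\pm|1\pm\rho\zeta|,$$
and $h/\ell_j'\le3/40$. If $|z-\zeta|\le h$, then $|1/z-1/\zeta|\le2h$. Comparing each of the four linear factors of $Q_j$ with its value at $\zeta$ gives
$$|Q_j(z)-1|\le(1+2h/\ell_j)^2(1+6/40)^2-1.$$
The mean of $(h/\ell_j)^2$ over $j$ is at most $h^2w_0^2/m=2/40^2$. So $|Q(z)-1|\le(1+3/40)^2(1+6/40)^2-1<1$, which proves the claim.

Now let $z=e^{i\theta}$ with $|\theta-\theta_0|\le c_0/w_0$, where $c_0\le1/80$. Then $|1-b_jz|\ge|1-b_j\zeta|/2$. For each pole $a$ of $q_*$, the claim gives $|1-az|\ge\max(|a|h/2,\,1-|a|)\ge h/4$. From here on, derivatives are taken in $\theta$. The second derivative of $\log(1-be^{i\theta})$ has modulus at most $|1-bz|^{-2}$, so on this arc
$$|(\log F)''|\le4w_0^2+16k/h^2\lesssim w_0^2.$$
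Since $|F|$ is maximal at $\theta_0$, we have $(\log F)'(\theta_0)=i\gamma$ with $\gamma$ real, and $|\gamma|\le2kL$. For a small enough absolute constant $c_0$, integration gives
$$|F|\ge\tfrac12,\qquad|F'-i\gamma F|\le w_0\qquad\text{for }|\theta-\theta_0|\le c_0/w_0.\tag{10}$$

*Step 3: a partition of unity.* Let $W(\theta)=\int_0^\theta w$ and $M=\lceil4W(2\pi)/c_0\rceil$. By (9), $M\lesssim k\log(2L)$. Choose points $\theta_1,\dots,\theta_M$ on the circle that are equally spaced in the variable $W$. The spacing lies in $[c_0/8,c_0/4]$. Let $\omega_j$ be the tent function, piecewise linear in $W$, that equals $1$ at $\theta_j$ and vanishes at all the other points. Then $\sum_j\omega_j=1$.

By (9), $|(\log w)'|\le w=W'$. On the support of $\omega_j$, the function $w$ is therefore within a factor $2$ of $w_j=w(\theta_j)$. Hence this support lies in the arc $|\theta-\theta_j|\le c_0/w_j$, and $|\omega_j'|\lesssim w_j$.

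Let $F_j$ and $\gamma_j$ be given by Steps 1 and 2 at $\theta_j$, and put $\chi_j=\omega_j/F_j$. By (10), $|\chi_j|\le2$ and $|\chi_j'+i\gamma_j\chi_j|\lesssim w_j$, and $\chi_j$ is supported on an arc of length $O(1/w_j)$. By Parseval's identity, its Fourier coefficients satisfy
$$\sum_l|\chi_{j,l}|^2\Big(w_j+\frac{(l+\gamma_j)^2}{w_j}\Big)\lesssim1.$$
As in Carlson's inequality, the Cauchy–Schwarz inequality now gives, using $w_j\ge1$ and $K\ge2|\gamma_j|$,
$$\sum_l|\chi_{j,l}|\lesssim1,\qquad\sum_{|l|>K}|\chi_{j,l}|\lesssim\sqrt{w_j/K}\lesssim1/\Gamma.$$

We have $\sum_{j,l}\chi_{j,l}z^lF_j=1$. The $F_j$ have real coefficients, so each $\chi_{j,l}$ may be replaced by its real part. The total weight $\sum_{j,l}|\chi_{j,l}|\,\|F_j\|_1$ is $O(\Gamma_0)$, where $\Gamma_0=(n\log(2nL))^{3/2}=\Gamma/C^3$.

Drop the terms with $|l|>K$, and round the denominator of each $F_j$ by (4) with $\varepsilon=1/\Gamma$. Each operation changes the sum by $O(\Gamma_0/\Gamma)$ in $\ell_1$, and the total weight remains $O(\Gamma_0)$. Every remaining term is a real multiple of some $z^lq/D$. Collecting terms and taking $C$ large enough proves (b). ∎

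### Proof of Theorem 1

Let $\Delta=p/q\in\mathcal R_{2n}$. For every $P\in\mathcal P_{2n}$ we have $(q/P)\Delta=p/P\in V_{2n}(P)$, and the filter $q/P$ is causal.

(i) Let $T$ be quadratic and $\lambda=\sup_P\lambda_P(T)$. By (5), $|\Delta|^2=\int|p/P|^2d\sigma$ and $\int|q/P|^2d\sigma=1$. The integral form of (2) gives
$$\|\Delta\|_T^2=\int\|p/P\|_T^2\,d\sigma\le\lambda^2\int\|(q/P)\Delta u\|^2d\sigma\le\lambda^2\|\Delta u\|^2 .$$
So $\mu(T)\le\lambda$, and the reverse inequality is trivial. The same computation with the numbers $c_D$ of Lemma 4 gives $\mu(T)\le e^{2\varepsilon}\Lambda(T)$. The case of $\|\cdot\|_{\mathbb T}$ follows by taking the supremum over point masses $\nu$.

(ii) Let $\Phi=\sum c_{D,l}z^lq/D$ be given by Lemma 5(b). By the Neumann series, $\|\Phi^{-1}\|_1\le4/3$. Since $\Delta=\Phi^{-1}\sum c_{D,l}z^lp/D$,
$$\|\Delta\|_T\le\tfrac43\Lambda(T)\sum_{D,l}\|(c_{D,l}\,q/D)\Delta u\|\le\Gamma\Lambda(T)\|\Delta u\|.$$
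For the criterion $|\Delta(\zeta)|$, take $F$ from Lemma 5(a). Then $|\Delta(\zeta)|\le|(F\Delta)(\zeta)|\le\Lambda(T)\|F\Delta u\|\le\kappa\Lambda(T)\|\Delta u\|$. Taking the supremum over $\zeta$ gives the claim for $\|\cdot\|_{\mathbb T}$. ∎

### Proof of Theorem 2

Write $G=p/q$ and take the numbers $c_D$ of Lemma 4. The pairs $(c_Dq/D,\ c_Dp/D)$ are feasible for (7), and their residuals are $(c_Dq/D)d$. By (2), $J\le e^{2\varepsilon}\|d\|$.

For the computed family, let $E_i=\psi_i-\varphi_iG$ and $S=\sum_i|\varphi_i|^2\ge1$. Then $\hat G-G=S^{-1}\sum_i\bar\varphi_iE_i$. The Cauchy–Schwarz inequality gives $|\hat G-G|^2\le\sum_i|E_i|^2$ on $\mathbb T$. For quadratic $T$, we use (3), (6), Minkowski's inequality and (2) to obtain
$$\|\hat G-G\|_T\le\Big(\sum_i\|E_i\|_T^2\Big)^{1/2}\le\mu(T)\Big(\sum_i\|E_iu\|^2\Big)^{1/2}\le\mu(T)\big(J+e^{2\varepsilon}\|d\|\big).$$
Point masses give the same bound for $\|\cdot\|_{\mathbb T}$. By Theorem 1(i), the right-hand side is at most $\hat\tau(T)$. Finally, $\hat\tau(T)\le2e^{4\varepsilon}\bar d\,\mu(T)\le2e^{4\varepsilon}r(T)$ by Lemma 1. ∎

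### Proof of Theorem 3

(i) Write $G=p/q$. By Lemma 5(b), the pairs $(c_{D,l}\,q/D,\ c_{D,l}\,p/D)$ are feasible for (8). By (2), their cost is at most $\Gamma\|d\|$.

For the computed pairs, $\|\Phi^{-1}\|_1\le2$ and $\hat G-G=\Phi^{-1}\sum z^lE_{D,l}$, with $E_{D,l}$ as in (6). Hence
$$\|\hat G-G\|_T\le2\mu(T)\sum_{D,l}\|E_{D,l}\,u\|\le2\mu(T)\big(J+\Gamma\|d\|\big).$$
The stated bounds follow from Lemma 1 and Theorem 1(ii).

(ii) By Lemma 5(a), each program in Procedure 3 is feasible, with optimal cost at most $\kappa\|d\|$. So $\|E_iu\|\le2\kappa\|d\|$ by (6).

Fix $\zeta\in\mathbb T$, let $T$ be the criterion $|\Delta(\zeta)|$, and put $a_i=|\varphi_i(\zeta)|$. Some $\zeta_i$ lies within arc distance $\pi/N_f$ of $\zeta$. By Lemma 2, $\max_ia_i\ge1-15nL\kappa\pi/N_f\ge1/2$. Hölder's inequality gives
$$\frac{\sum_ia_i^{2s-1}}{\sum_ia_i^{2s}}\le\frac{N_f^{1/(2s)}}{\max_ia_i}\le2\sqrt2 .$$
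Therefore $|\hat G^\circ(\zeta)-G(\zeta)|\le2\sqrt2\max_i|E_i(\zeta)|\le6\kappa\|d\|\,\mu(T)$. Taking the supremum over $\zeta$ gives the same bound for $\|\cdot\|_{\mathbb T}$. Lemma 1 and Theorem 1(ii) complete the proof. ∎

### Proof of Theorem 4

Let $\delta=\|\tilde G-G\|_{\mathbb T}$. Then $|\tilde G_0-G_0|\le\delta$ and $\|\mathcal H(\tilde G-G)\|\le\delta$. The matrix $\mathcal H(G)$ has rank at most $n$, so the $(n+1)$-th singular value of $\mathcal H(\tilde G)=\mathcal H(F)$ is at most $\delta$.

For $\Delta=G_n-G$, the matrix $\mathcal H(\Delta)$ thus has norm at most $2\delta$ and rank at most $2n$. Its nuclear norm is at most $4n\delta$. We conclude as in [21]. The coefficients $\Delta_1,\Delta_3,\dots$ form the diagonal of $\mathcal H(\Delta)$, and $\Delta_2,\Delta_4,\dots$ form its first superdiagonal. Each of the two absolute sums is at most the nuclear norm, so $\|\Delta\|_1\le(8n+1)\delta$.

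The factors follow from Theorems 2 and 3(ii), because $r(\|\cdot\|_{\mathbb T})\le r(\|\cdot\|_1)$. ∎
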